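# Universality of Low-Order Scaling Exponents in Homogeneous Turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that all Galilean-invariant linear combinations of velocities at finitely many points of a homogeneous isotropic field share one scaling exponent $\zeta_q$ at every order $q>0$, provided that $\zeta_q<q$. An anomaly of the longitudinal increment at one order therefore implies an anomaly of every such quantity at all lower nonzero orders. The equality of exponents can fail for every $-1<q<0$. Circulation has the exponent $q+\zeta_q$ when $\max\{0,3(1-q)\}<\zeta_q<q$. In that range it cannot be normal while the increments are anomalous.

PACS numbers: 47.27.-i, 47.27.Gs

Kolmogorov's 1941 theory (K41) [1] assigns the exponent $q/3$ to the moment of order $q$ of an inertial-range velocity increment. Departures at large $q$ have long been familiar [2]. They might extend to small $q$, where ordinary fluctuations dominate, or they might begin only above a transition, as in Burgers turbulence.

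Cao, Chen and Sreenivasan [3] examined this question by direct numerical simulation. They found anomalous exponents down to $q=-0.8$ and no transition, and the anomaly was confirmed at much higher Reynolds numbers [4]. The result of Ref. [3] concerns a single observable, the longitudinal increment, and other observables have given different answers. Measured transverse exponents differ from longitudinal ones at high orders [5], although symmetry arguments for integer moments suggest equality [6]. Circulation is reported to be bifractal, with a transition near $q=3$. Its low-order exponents have been fitted by the K41 line $4q/3$ [7] and by $1.37q$ (see Ref. [8]).

The closest rigorous results are fractional Korn inequalities, which control vector increments by longitudinal ones for $q>1$ [9] and, more recently, for $q\ge1$ [10]. For scalar functions, general difference formulas were compared for $q\ge1$ by Boman and Shapiro [11]. These results stop at $q=1$, below which averaging can increase a moment.

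This Letter addresses three questions: (1) Can the exponents, or the presence of a transition, depend on how the velocity is sampled? (2) What changes at negative orders? (3) Can circulation be normal where increments are anomalous? The answers are kinematic and hold for Navier–Stokes fields in particular. We do not derive the anomaly itself from the dynamics. We show that one anomalous exponent, taken as input, forces it on a whole class of observables.

Let $u(x)$ be a jointly measurable random vector field on $\mathbb R^3$ whose law is invariant under translations and proper rotations. Any periodic snapshot becomes such a field after a uniformly random shift and rotation, and $\langle\cdot\rangle$ is then the average over position and orientation. At order $q>0$ we assume $\langle|u|^q\rangle<\infty$.

A *probe* $P$ consists of $N\ge2$ distinct points $a_i$ and nonzero vectors $c_i$ with $\sum c_i=0$. Its reading at position $x$, scale $r$ and orientation $R\in SO(3)$ is

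$$P(x,r,R)=\sum_{i=1}^N (Rc_i)\cdot u(x+rRa_i).\tag{1}$$

Examples are the longitudinal ($L$) and transverse ($T$) increments, components of higher differences, and components of the strain and vorticity perceived by a tetrad [12]. The law of (1) depends only on $r$, so we write $P_r$ and define

$$S^P_q(r)=\langle|P_r|^q\rangle,\qquad \zeta^P_q=\liminf_{r\to0}\frac{\ln S^P_q(r)}{\ln r}.\tag{2}$$

Without a superscript, $S_q$ and $\zeta_q$ refer to the modulus of the vector increment $\delta_ru$. These limits describe an unlimited inertial range; finite ranges are treated below.

For $q>0$ put $s=\min(q,1)$ and $\|X\|=\langle|X|^q\rangle^{s/q}$. Then $\|X+Y\|\le\|X\|+\|Y\|$ and $\|aX\|=|a|^s\|X\|$. The letters $c$ and $C$ denote positive constants.

**Theorem 1.** *For every probe $P$, every $q>0$ and every $\varepsilon>0$, there are a finite set $K\subset[1,1+\varepsilon]$ and a constant $C$, both independent of the field and of $r$, such that*

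$$C^{-1}\|P_r\|\le\|\delta_ru\|\le C\sum_{j\ge0}2^{-js}\max_{\kappa\in K}\|P_{\kappa2^jr}\|.\tag{3}$$

*Consequently $\min(\zeta^P_q,q)=\min(\zeta_q,q)$.*

*Proof.* Since $\sum c_i=0$, a reading is a linear combination of increments. Each displacement $rR(a_i-a_1)$ is a sum of a bounded number of steps of length exactly $r$. This gives the left inequality.

For the right inequality we express a high-order difference of $u$ as a *finite* combination of readings. Finiteness is what allows $q<1$.

Let $\mathsf T_hu(x)=u(x+h)$ and $\Delta_h=\mathsf T_h-1$. Call a linear functional of $u$ *accessible* if there is a $\tau$ such that, for every $\rho>\tau$, it equals a finite combination of readings with scales in $[\rho-\tau,\rho+\tau]$, identically in $u$. Linear combinations and translates of accessible functionals are accessible.

We first eliminate all points but one, using a classical device from functional equations [13]. Fix $R$ and real numbers $t_2,\dots,t_N$. For $\Lambda\subset\{2,\dots,N\}$ set

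$$x_\Lambda=x-\sum_{j\in\Lambda}t_jRa_j,\qquad \rho_\Lambda=\rho+\sum_{j\in\Lambda}t_j .$$

This moves the $i$th sampling point by $\sum_{j\in\Lambda}t_jR(a_i-a_j)$. With $f_i=(Rc_i)\cdot u$, we obtain

$$\sum_\Lambda(-1)^{N-1-|\Lambda|}P(x_\Lambda,\rho_\Lambda,R)=\sum_{i=1}^N\Big[\prod_{j=2}^N\Delta_{t_jR(a_i-a_j)}f_i\Big](x+\rho Ra_i).\tag{4}$$

Every term with $i\ge2$ contains the factor $\Delta_0=0$, so only $i=1$ remains.

Finite real combinations of translations form a commutative ring. For $v\ne0$, let $I_v$ be the ideal generated by all $\Delta_{tv}$, $t\in\mathbb R$. Put $v_j=a_1-a_j$ and $J_R=\prod_{j=2}^NI_{Rv_j}$. By (4), every element of $J_R$, applied to $(Rc_1)\cdot u$, is accessible.

Next we combine orientations, in a discrete analogue of the algebraic approach to coercive estimates [14]. Choose nine rotations $R_{\alpha\beta}$, $1\le\alpha,\beta\le3$, such that:

- for each $\alpha$, the three vectors $R_{\alpha\beta}c_1$ are linearly independent;
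- any three vectors $R_{1\beta}v_j$, $R_{2\beta'}v_{j'}$, $R_{3\beta''}v_{j''}$ are linearly independent.

Almost every choice satisfies these finitely many conditions. The ideal $M_\alpha=J_{R_{\alpha1}}J_{R_{\alpha2}}J_{R_{\alpha3}}$ lies in each of its three factors. By the first condition, its elements are accessible when applied to *any* component of $u$.

Each $M_\alpha$ is a product of $n=3(N-1)$ ideals $I_v$. Take one factor $I_{y_\alpha}$ from each $M_\alpha$. By the second condition, any vector can be written $h=\sum t_\alpha y_\alpha$. Thus $\mathsf T_h=\prod\mathsf T_{t_\alpha y_\alpha}$, and

$$\Delta_h\in I_{y_1}+I_{y_2}+I_{y_3}$$

for all such choices. Now if $g\in A_i+X$ for ideals $A_1,\dots,A_n,X$, multiplication gives $g^n\in A_1\cdots A_n+X$. Using this rule three times, we find

$$\Delta_h^n\in M_1+I_{y_2}+I_{y_3},\qquad \Delta_h^{n^2}\in M_1+M_2+I_{y_3},\qquad \Delta_h^{n^3}\in M_1+M_2+M_3 .$$

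Hence every component of $\Delta_h^mu$ is accessible, with $m=27(N-1)^3$.

Define $w_k(r)=\|\Delta_h^ku\|$ for $|h|=r$. Fix a unit vector $h$ and choose $\rho=2^p+\tau$, with the integer $p\ge0$ so large that $2\tau\le\varepsilon2^p$. All scales in the identity just obtained then lie in $2^p[1,1+\varepsilon]$. Applying it to the field $u(2^{-p}rx)$ bounds $w_m(2^{-p}r)$ by finitely many $\|P_{\kappa r}\|$. Since $\Delta_{2h}=(1+\mathsf T_h)\Delta_h$, we also have $w_m(2r)\le2^mw_m(r)$. Therefore

$$w_m(r)\le C\max_{\kappa\in K}\|P_{\kappa r}\|.\tag{5}$$

The last step is Marchaud's argument [15]. The identity $\Delta_{2h}^k=(2+\Delta_h)^k\Delta_h^k$ gives

$$w_k(r)\le2^{-ks}w_k(2r)+Cw_{k+1}(r).$$

As $w_k$ is bounded, iteration yields $w_k(r)\le C\sum_{j\ge0}2^{-jks}w_{k+1}(2^jr)$. Substitute these bounds successively for $k=1,\dots,m-1$, using $\sum_i2^{-i(k-1)s}<\infty$ for $k\ge2$. The result is

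$$\|\delta_ru\|\le C\sum_{j\ge0}2^{-js}w_m(2^jr).\tag{6}$$

Equations (5) and (6) prove (3).

The left side of (3) gives $\zeta_q^P\ge\zeta_q\ge0$. If $0<\sigma<\min(\zeta^P_q,q)$, then $S^P_q(r)\le Cr^\sigma$ for all $r$. The series in (3) is then bounded by a geometric one, and $\zeta_q\ge\sigma$. ∎

The proof also applies at finite Reynolds number. Let $0<\sigma<q$. Suppose that one probe has a structure function at most $B_2r^\sigma$ for $r\ge\eta$, and at least $B_1r^\sigma$ for $\eta\le r\le L$. Then every probe satisfies

$$cr^\sigma\le\max_{\kappa\in K}S^P_q(\kappa r)\le Cr^\sigma\qquad(\eta\le r\le L),\tag{7}$$

with constants that depend on $B_1$ and $B_2$ but not otherwise on $L$ or $\eta$.

Indeed, (3) for the given probe yields the same two-sided bounds for $S_q$, and hence the upper bound in (7). In (6), choose a fixed $j_0$ so that the terms with $j\ge j_0$ contribute less than half of the lower bound for $\|\delta_ru\|$. The other terms are at most $2^{jm}w_m(r)$, so (5) gives the lower bound in (7).

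Power laws with uniformly controlled prefactors can thus differ in slope by at most $O(1/\ln(L/\eta))$. The constants may be large, so this does not contradict the differences seen at present Reynolds numbers.

We can now answer the first question. Suppose that one probe $Q$ has $\zeta^Q_p>p/3$ at one order $p>0$, and put $H=\min(\zeta^Q_p/p,1)>1/3$. Theorem 1 and the monotonicity of $\langle|X|^q\rangle^{1/q}$ give, for **every** probe,

$$\zeta^P_q\ge Hq\quad(0<q\le p),\qquad \zeta^P_q\le Hq\quad(q<0).\tag{8}$$

Suppose also that $p<3$ and $\zeta^Q_3=1$. Then $\zeta^P_3=1$, and the usual concavity of the exponents [2] gives $\zeta^P_q>q/3$ on all of $0<q<3$. It likewise gives $\zeta^P_q<q/3$ at every order $q>3$ with finite velocity moment. No probe then has an interval of normal scaling.

For example, Ref. [3] reports $\zeta^L_{0.8}=0.296$ relative to the third order. If this value is asymptotic and $\zeta_3=1$, all these conclusions hold with $H=0.37$.

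At negative orders the anomaly is inherited through (8), but the value of the exponent need not be. Let $S^\theta_q$ be the structure function of the increment component at angle $\theta$ to the separation.

**Theorem 2.** *(a) If $-1/2<q<0$ and $0<\theta<\pi/2$, then $S_q(r)\le S^\theta_q(r)\le C(\theta,q)S_q(r)$ for all $r$. If $-1<q\le-1/2$, then for almost every $\theta$ we have $S_q(2^{-n})\le S^\theta_q(2^{-n})\le n^2S_q(2^{-n})$ for all large $n$.*

*(b) There is an incompressible field with $\zeta^P_q=q/3$ for all probes and all $q>0$, but with*

$$\zeta_q=\zeta^T_q=q/2,\qquad\zeta^L_q=2q/3\qquad(-1<q<0).$$

*Proof.* (a) The lower bounds are immediate. Let $\vartheta$ be the angle between $\delta_ru$ and the separation. By rotational invariance about the separation, $S_q^\theta$ is the mean of $|\delta_ru|^q|a+b\cos\phi|^q$. Here $\phi$ is independent and uniform, $a=\cos\theta\cos\vartheta$ and $b=\sin\theta\sin\vartheta$. Note that

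$$|a|+|b|\ge\mu:=\min(\cos\theta,\sin\theta).$$

If $|b|\le|a|/2$, then $|a+b\cos\phi|\ge\mu/3$. Otherwise $|b|\ge\mu/3$, and $|a+b\cos\phi|<t$ only on a set of $\phi$ of measure $O(\sqrt{t/\mu})$. The $\phi$ average is therefore bounded for $q>-1/2$.

For all $q>-1$, averaging over directions gives $\int_0^{\pi/2}S^\theta_q\sin\theta\,d\theta=S_q/(1+q)$. Markov's inequality and the Borel–Cantelli lemma give the second assertion. This averaging is familiar from projection theorems [16].

(b) Take independent standard Gaussian vectors $\xi_z$ and define the divergence-free field

$$V(x)=\sum_{z\in\mathbb Z^3}\chi(|x-z|)\,\xi_z\times(x-z).\tag{9}$$

The smooth function $\chi$ equals $1$ on $[0,4]$ and vanishes beyond $4+\varepsilon_0$. Choose $\varepsilon_0<1$ so small that some ball of radius $2d_0$, with $d_0\le1$, misses all the shells $4\le|x-z|\le4+\varepsilon_0$. In that ball and its lattice translates, $V$ is a rigid motion and its longitudinal increments vanish.

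For $d=|x-y|$, the total variance of $V(x)-V(y)$ is at most $C\min(d,1)^2$. Each transverse component has variance at least $\min(d,1)^2$, as one term of (9) shows:

- If $d\le3$, take $z$ nearest to $x$. Both points lie within distance $4$ of $z$, and this term contributes $d^2$.
- If $d>3$, take $z$ nearest to $x+3(x-y)/d$. Then $|x-z|<4$ and $|y-z|>5$, and this term contributes at least $(3-\sqrt3/2)^2$.

Give $V$ a uniformly random shift and rotation. For $\ell\le1/4$, let $G_\ell$ be an independent, centered, homogeneous, isotropic, incompressible Gaussian field. Let its energy spectrum $E(k)$ equal $k^{-2}$ on $[1,\ell^{-2/3}]\cup[\ell^{-4/3},\infty)$ and vanish elsewhere. Each component of its increment has variance comparable to $g(r)=\int\min(kr,1)^2E(k)\,dk$. For $r\le1/2$, direct integration gives

$$g(r)=r^2(\ell^{-2/3}-1)+\ell^{4/3}\quad\text{if }\ell^{4/3}\le r\le\ell^{2/3},\qquad r/2\le g(r)\le2r\quad\text{otherwise.}$$

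In all cases $cr^{4/3}\le g(r)\le2r$, by the weighted arithmetic–geometric mean inequality.

Set $u(x)=\ell^{1/3}V(x/\ell)+G_\ell(x)$, where $\ell=2^{-n}$ and $n\ge2$ is drawn with probability proportional to $n^{-2}$. Given $n$, the shift and the rotation, the increments are centered Gaussian. Their moments of order $q>-1$ are therefore comparable to the variance raised to the power $q/2$.

The total and transverse variances are both comparable to

$$\ell^{2/3}\min(r/\ell,1)^2+g(r),$$

which lies between $cr$ and $Cr^{2/3}$. The upper order is attained when $\ell\simeq r$, an event of probability at least $c/\ln^2r$. The lower order is attained when $n=2$. Hence $\zeta_q=q/3$ for $q>0$, and $\zeta_q=\zeta^T_q=q/2$ for $-1<q<0$. Theorem 1 extends the first statement to all probes.

The longitudinal variance is always at least $cr^{4/3}$. When $r/d_0\le\ell<2r/d_0$, both points fall in one rescaled rigid ball with conditional probability at least $c$. The variance is then at most $Cg(r)\le Cr^{4/3}$. Thus, for $-1<q<0$,

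$$c\,r^{2q/3}/\ln^2r\le S^L_q(r)\le Cr^{2q/3}.\qquad∎$$

The range $q>0$ in Theorem 1 is therefore optimal. For $-1/2<q<0$, only the longitudinal and transverse components can depart from the exponent of the modulus, and the longitudinal one can actually do so.

The cap at $q$ in Theorem 1 is also necessary. If $\chi$ in (9) is the indicator of $[0,4]$, the field $V$ is still divergence-free. Its longitudinal increments vanish outside an event of probability $O(r)$. For $0<q<1$ it has $\zeta^L_q\ge1$ but $\zeta^T_q=q$.

We turn to the circulation $\Gamma_r$ around a square of side $r$, which is not a finite probe. Let $\lambda_q$ be the exponent of $\langle|\Gamma_r|^q\rangle$, defined as in (2). For $q\ge1$ the next result is close to the standard Littlewood–Paley description of structure functions [17]. Below $q=1$ a different argument is needed.

**Theorem 3.** *Let $q>0$, let $u$ be divergence-free, and assume $\langle|u|^{\max(q,1)}\rangle<\infty$.*

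*(a) If $\zeta_q>\max(0,1-q)$, then $\lambda_q\ge q+\zeta_q$.*

*(b) If $q>3/4$ and $\lambda_q-q>\max\{0,3(1-q)\}$, then $\zeta_q\ge\min(\lambda_q-q,q)$.*

*Hence $\lambda_q=q+\zeta_q$ whenever $\max\{0,3(1-q)\}<\zeta_q<q$. For $3/4<q<1$, the threshold $3(1-q)$ in (b) cannot be lowered.*

*Proof.* Homogeneity and the continuity of translations in $L^p_{\rm loc}$ make $u$ continuous in the mean of order $p=\max(q,1)$. All limits below hold in that mean, and hence in $\|\cdot\|$.

(a) Approximate the integral along each side by its left Riemann sum with $2^j$ nodes. The sums at levels $j$ and $j-1$ differ by $2^{j-1}$ increments over the distance $2^{-j}r$, each multiplied by $2^{-j}r$. The four sums at level zero add up to $r$ times a probe. Therefore

$$\|\Gamma_r\|\le Cr^s\sum_{j\ge0}2^{j(1-s)}\|\delta_{2^{-j}r}u\|.$$

For $\max(0,1-q)<\sigma<\zeta_q$, insertion of $S_q(r)\le Cr^\sigma$ gives a convergent series and $\lambda_q\ge q+\sigma$.

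(b) Put $\gamma(\rho)=\|\Gamma_\rho/\rho\|$. We claim that every Schwartz vector field $\Phi$ satisfies

$$\Big\|\int u(\rho x)\cdot\operatorname{curl}\Phi(x)\,dx\Big\|\le C|\Phi|_*^s\sum_{j\ge0}2^{3j(1-s)}\gamma(2^{-j}\rho),\tag{10}$$

where $|\Phi|_*=\sup(1+|x|)^{4/s}(|\Phi|+|\nabla\Phi|)$. It suffices to take $\rho=1$, $\Phi=\varphi e_3$ and $|\Phi|_*=1$.

We use lattice refinement in the manner of Whitney [18]. Let $\Gamma(z,b)$ be the circulation around the horizontal square $z+[0,b]^2\times\{0\}$, and define

$$F_b=b\sum_{z\in b\mathbb Z^3}\varphi(z)\Gamma(z,b).$$

Summation by parts shows that $F_b\to\int(u_1\partial_2\varphi-u_2\partial_1\varphi)\,dx$ as $b\to0$. Also $\|F_1\|\le C\gamma(1)$.

Each coarse site $z$ has eight fine sites $z'\in z+\{0,b/2\}^3$. Since circulation is additive over adjacent squares,

$$F_{b/2}-F_b=\frac b2\sum_{z,z'}[\varphi(z')-\varphi(z)]\Gamma(z',b/2)+\frac b2\sum_z\varphi(z)\big[\Gamma(z+\tfrac b2e_3,b)-\Gamma(z,b)\big].$$

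The last bracket is minus the sum of the outward-oriented circulations around the four vertical walls of a $b\times b\times b/2$ slab. Each wall consists of two fine squares and is shared, with opposite orientations, by two neighboring slabs. Its total coefficient therefore contains a difference of neighboring values of $\varphi$.

Thus $F_{b/2}-F_b$ is a combination of circulations around fine squares. For $b\le1$, the coefficient of a square near $z$ is at most $Cb^2(1+|z|)^{-4/s}$. Subadditivity gives

$$\|F_{b/2}-F_b\|\le Cb^{2s-3}\|\Gamma_{b/2}\|\le Cb^{3s-3}\gamma(b/2).$$

Summing over $b=2^{-j}$ proves (10).

Now take a radial Schwartz function $\psi$ whose Fourier transform is supported in an annulus and satisfies $\sum_{i\in\mathbb Z}\hat\psi(2^ik)=1$ for $k\neq0$. Let $u_\rho$ be the convolution of $u$ with $\rho^{-3}\psi(\cdot/\rho)$. Then $\delta_ru=\sum_i\delta_ru_{2^ir}$. Indeed, the partial sums telescope, a fine mollification tends to $u$, and the increment of a coarse one tends to zero.

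For a unit vector $e$, put $\Phi=\operatorname{curl}(-\nabla^2)^{-1}(e\psi)$. This is a Schwartz field, and $e\psi-\operatorname{curl}\Phi$ is the gradient of a Schwartz function. By incompressibility,

$$e\cdot u_\rho(y)=\int u(\rho x)\cdot\operatorname{curl}\Phi(x-y/\rho)\,dx.$$

For $\rho<r$ we use (10) and $\|\delta_ru_\rho\|\le2\|u_\rho\|$. For $\rho\ge r=|h|$ we apply (10) to $\Phi(\cdot-h/\rho)-\Phi$, whose norm $|\cdot|_*$ is at most $Cr/\rho$. We obtain

$$\|\delta_ru\|\le C\sum_{i\in\mathbb Z}\min(1,2^{-is})\sum_{j\ge0}2^{3j(1-s)}\gamma(2^{i-j}r).$$

Let $\max\{0,3(1-q)\}<\sigma<\min(\lambda_q-q,q)$. Since $\gamma$ is bounded, $\gamma(\rho)\le C\rho^{\sigma s/q}$ for all $\rho$. Both series converge, and $\zeta_q\ge\sigma$. This proves (b), and the equality follows by combining it with (a).

For sharpness, fix $3/4<q<1$ and $1-q<\sigma<3(1-q)$. Let $\ell=2^{-n}$, $\rho=\ell^{1+a}$ and $A^q=\rho^\sigma(\ell/\rho)^3$, where $a>0$ is small and $n$ is so large that $\rho<\ell/8$. Take a smooth radial $f$ of integral one, supported in the unit ball. Let $u$ be the divergence-free part of the periodic field

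$$W(x)=Ae_3\sum_{z\in\mathbb Z^3}f\big((x-\ell z)/\rho\big),$$

randomly shifted and rotated.

The fields $u$ and $W$ have the same circulations. On average a loop meets at most $C\rho^2\max(r,\rho)/\ell^3$ of the supporting balls, and each contributes at most $CA\min(\rho,r^2/\rho)$. Since $1-q<\sigma<q$, this gives $\langle|\Gamma_r|^q\rangle\le Cr^{q+\sigma}$ for all $r$, uniformly in $n$.

Outside the balls, the mean-value property gives $u=DU(x/\ell)$ before the shift and rotation. Here $D=A(\rho/\ell)^3$, and $U$ is the fixed, nonconstant harmonic field of a unit lattice of point dipoles. Hence

$$S_q(\ell/4)\ge cD^q=c\,\ell^{\sigma-a(3-3q-\sigma)}.$$

Moreover $\langle|u|^2\rangle\le CD^2\ell^{-3a}$, which is bounded in $n$ for small $a$. Mixing these fields with weights proportional to $n^{-2}$ produces $\zeta_q<\sigma\le\lambda_q-q$, so the conclusion of (b) fails. ∎

Theorem 3 answers the third question. With the exponents of Ref. [3], the equality $\lambda_q=q+\zeta_q$ applies for $q\gtrsim0.9$. In this range, circulation and increments have the same departure from K41 and the same transitions, if any.

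Lower orders are constrained as well. The value $\zeta_{0.8}=0.296$ satisfies the hypothesis of (a), so $\lambda_q\ge1.37q$ for $0<q\le0.8$. The K41 branch $4q/3$ of Ref. [7] and the anomaly of Refs. [3,4] therefore cannot both be asymptotic. Furthermore, the four-fifths law implies $\zeta_3\le1$, and (b) then forces $\lambda_3\le4$. This excludes an asymptotic branch $1.37q$ extending to $q=3$.

In summary, the low-order anomaly found numerically for one observable is, if asymptotic, a property of every finite linear probe and of circulation, and none of them has a normal low-order branch. Finite probes share their exponents at all positive orders where $\zeta_q<q$, and circulation joins them once $\zeta_q$ exceeds $\max\{0,3(1-q)\}$. At negative orders, locally rigid rotation can separate the longitudinal exponents from the others. Our counterexamples are kinematic, and the mixtures among them are not ergodic. Whether Navier–Stokes turbulence shows this separation remains open, as does a dynamical proof of the one anomalous exponent needed in (8).

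---

[1] A. N. Kolmogorov, Dokl. Akad. Nauk SSSR **30**, 301 (1941).

[2] U. Frisch, *Turbulence* (Cambridge University Press, 1995).

[3] N. Cao, S. Chen and K. R. Sreenivasan, Phys. Rev. Lett. **77**, 3799 (1996); arXiv:chao-dyn/9610010.

[4] S. Y. Chen, B. Dhruva, S. Kurien, K. R. Sreenivasan and M. A. Taylor, J. Fluid Mech. **533**, 183 (2005).

[5] R. Grauer, H. Homann and J.-F. Pinton, arXiv:1012.4070; D. Buaria, arXiv:2601.12528.

[6] V. S. L'vov, E. Podivilov and I. Procaccia, Phys. Rev. Lett. **79**, 2050 (1997).

[7] K. P. Iyer, K. R. Sreenivasan and P. K. Yeung, arXiv:1902.07326; Phys. Rev. X **9**, 041006 (2019). The fit quoted is that of the arXiv text.

[8] Z.-A. Zhang and J.-H. Xie, arXiv:2608.05617.

[9] J. Scott and T. Mengesha, Discrete Contin. Dyn. Syst. **39**, 3315 (2019).

[10] T. Mengesha and J. M. Scott, arXiv:2610.33325; D. Harutyunyan and H. Mikayelyan, arXiv:2611.08888.

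[11] J. Boman and H. S. Shapiro, Ark. Mat. **9**, 91 (1971).

[12] M. Chertkov, A. Pumir and B. I. Shraiman, Phys. Fluids **11**, 2394 (1999).

[13] J. H. B. Kemperman, Trans. Amer. Math. Soc. **86**, 28 (1957); L. Székelyhidi, Publ. Math. Debrecen **29**, 19 (1982).

[14] K. T. Smith, Math. Ann. **188**, 53 (1970).

[15] R. A. DeVore and G. G. Lorentz, *Constructive Approximation* (Springer, 1993). For scalar moduli of smoothness at all positive orders, see Yu. Kolomoitsev and S. Tikhonov, J. Approx. Theory **257**, 105423 (2020).

[16] R. Kaufman, Mathematika **15**, 153 (1968).

[17] G. L. Eyink, J. Stat. Phys. **78**, 353 (1995); H. Triebel, *Theory of Function Spaces* (Birkhäuser, 1983). The smoothness threshold $3(1/q-1)$ also appears in the theory of Besov spaces with $q<1$.

[18] H. Whitney, *Geometric Integration Theory* (Princeton University Press, 1957).
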